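# Exact QCD Corrections to Heavy Quark Pair Production by Linearly Polarized Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in analytic form, at all energies, the next-to-leading-order difference $\Delta\sigma=\sigma_\perp-\sigma_\|$ of the total cross sections for heavy quark pair production by linearly polarized photons. Of the three independent photon–photon total cross sections, this was the one known only numerically at this order. At high energy the correction multiplies the Born term by $1-C_F\frac{\alpha_s}{\pi}\left(2\ln\frac{s}{m^2}+1+\frac{\pi^2}{3}\right)$. We derive the sum rule $\int\Delta\sigma\,ds=4\pi\alpha^2e_Q^4N_c(1-C_F\alpha_s/\pi)$. We also show that the light-quark term of order $\alpha_s^2$ is not suppressed by $m^2/s$, and give its coefficient.

## 1 Introduction

A photon collider with linearly polarized beams can measure the parity of a neutral boson. A scalar is produced by parallel polarizations and a pseudoscalar by perpendicular ones [1]. The continuum $\gamma\gamma\to Q\bar Q$ has a polarization asymmetry of its own, which is a background to this measurement.

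For arbitrary polarizations there are three independent total cross sections: the unpolarized one, the helicity difference, and $\Delta\sigma=\sigma_\perp-\sigma_\|$. The next-to-leading-order (NLO) QCD corrections to the first two were computed in [2] and integrated analytically by Kniehl, Kotikov, Merebashvili and Veretin [3]. The unpolarized cross section is now known numerically at the next order [4]. The NLO correction to $\Delta\sigma$ was computed by Jikia and Tkabladze [5]. They integrated $\sigma_\perp$ and $\sigma_\|$ by Monte Carlo and argued from helicity amplitudes that the difference is suppressed by $m^2/s$. Their table does not resolve this difference at high energy.

The optical theorem relates $\Delta\sigma$ to forward light-by-light scattering. The massless amplitudes are known at two and three loops [6]. The massive two-loop amplitudes are known at general angle as iterated integrals [7]. They contain $\Delta\sigma$ implicitly, but to our knowledge it has not been extracted from them. Their high-energy expansion [8] assumes $|t|\gg m^2$, and we shall see that it fails in the forward direction.

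In this paper we calculate the NLO correction to $\Delta\sigma$ analytically. The result, Eq. (27), gives the threshold and high-energy behaviour and a sum rule. The same method gives the high-energy limit of the light-quark term at the next order.

Several ingredients are borrowed. The quark propagator in a self-dual field is that of [9], and Dunne and Schubert used it at two loops for constant fields [10]. Double boxes and bow ties were found to describe the two-loop all-plus gluon amplitude in [11]. The $O(4)$ symmetry of ladder integrals is due to Wick and Cutkosky [12], and Caron-Huot and Henn exploited it for the massive double box, which they computed at general angle [13].

Section 2 fixes the notation and recovers the Born cross section. Section 3 reduces the QCD correction to scalar integrals. Their imaginary parts are calculated in Sections 4 and 5, and Section 6 contains the results and checks.

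## 2 Born Cross Section

We use the normalization of [5],
$$
\Delta\sigma=\frac{\alpha^2e_Q^4N_c}{s}\Big[\Delta f^{(0)}+C_F\frac{\alpha_s}{\pi}\Delta f^{(1)}\Big].\tag{1}
$$
The pole mass $m$ is set to 1 unless shown, and
$$
\beta=\sqrt{1-4/s},\qquad y=\frac{1-\beta}{1+\beta},\qquad L=-\ln y .
$$
The photon momenta lie along the $z$ axis. In Euclidean notation $k_1^2=k_2^2=0$ and $2k_1\cdot k_2=-s$.

The difference $\sigma_\|-\sigma_\perp$ is $1/s$ times the imaginary part of the forward amplitude in which both photons reverse their helicity. This amplitude is generated by the self-dual background
$$
ee_Q(\mathcal A_x+ i\mathcal A_y)=\phi_1,\qquad ee_Q(\mathcal A_x- i\mathcal A_y)=\phi_2,\qquad \phi_j=\phi_j^+e^{ik_jx}+\phi_j^-e^{-ik_jx}.
$$
Let $N_c\Gamma/16\pi^2$ be the coefficient of $\phi_1^+\phi_1^-\phi_2^+\phi_2^-$ in the Euclidean effective Lagrangian, with $\Gamma=\Gamma_0+C_F(\alpha_s/\pi)\Gamma_1$. For unit polarization vectors the amplitude is $-4\alpha^2e_Q^4N_c\Gamma$, so
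$$
\Delta f^{(n)}=4\,{\rm Im}\,\Gamma_n .\tag{2}
$$

Let $\Pi_\mu$ be the covariant momentum, $\hat\Pi=\gamma_\mu\Pi_\mu$, and $G=(\Pi^2+m^2)^{-1}$ the scalar propagator. In a self-dual field $\hat\Pi^2=\Pi^2$ on one chirality, say $P_R$. The quark propagator is therefore [9]
$$
S=(m-i\hat\Pi)GP_R-iG\hat\Pi P_L+\frac1m(1-\hat\Pi G\hat\Pi)P_L .\tag{3}
$$
At fourth order in the field ${\rm Tr}\,S=4m\,{\rm Tr}\,G$, so the one-loop action is $-2\,{\rm Tr}\ln(\Pi^2+m^2)$.

For a loop momentum $\ell$ put $p=\ell_x+i\ell_y$ and $P=p\bar p$. The transverse part of $\Pi^2$ is $(p-\phi_1)(\bar p-\phi_2)$. Hence $G$ is a sum over walks on the lattice $\ell+n_1k_1+n_2k_2$. A step $\pm k_1$ has weight $\bar p$, a step $\pm k_2$ has weight $p$, and a diagonal step (the seagull) has weight $-1$.

Every closed walk that uses each photon once stays on one plaquette. We denote the inverse propagators at its corners $\ell$, $\ell+k_1$, $\ell+k_1+k_2$, $\ell+k_2$ by $A,B,C,D$. They obey
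$$
B+D=A+C+s,\qquad BD-AC=s(P+1).\tag{4}
$$
By (4), the matrix elements of $G$ along the two diagonals are
$$
G_+=\frac{P(1/B+1/D)-1}{AC}=\frac hs-T_+,\qquad
G_-=\frac{P(1/A+1/C)-1}{BD}=\frac hs-T_-,\tag{5}
$$
where
$$
\Box=\frac1{ABCD},\quad T_+=(B+D)\Box,\quad T_-=(A+C)\Box,\quad h=\frac1A+\frac1C-\frac1B-\frac1D .
$$
Note that $T_+-T_-=s\Box$.

Write $\int_\ell=\int d^4\ell/\pi^2$. The cutting rule is
$$
{\rm Im}\int_\ell\frac{F}{(A+\nu)C}=\frac\pi s\int dB\,F,\qquad B+D=s-\nu,\quad BD>s .\tag{6}
$$
For $\nu=0$ the limits are $b_\pm=s(1\pm\beta)/2=1+y^{\mp1}$. The part of $\Gamma_0$ with an $s$-channel cut is $2\int_\ell AC\,G_+^2$, and $ACG_+=-s/BD$ on the cut. This gives the Breit–Wheeler result
$$
\Delta f^{(0)}=\frac{16\pi}{s}\Big(\beta+\frac{2L}{s}\Big).\tag{7}
$$

## 3 QCD Corrections

At order $\alpha_s$ one gluon joins two points of the quark loop. Primes will refer to the second quark line, of momentum $\ell'=\ell-q$. Then
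$$
\Gamma_1=-\frac18\int_\ell\int_{\ell'}\frac{{\rm tr}\,\gamma_\mu S\gamma_\mu S'}{q^2}.
$$
We regulate the gluon propagator by a Pauli–Villars subtraction, so the Dirac algebra is four-dimensional. By the Ward identity only the mass needs renormalization. Multiples of ${\rm tr}\,G\propto\partial\Gamma_0/\partial m^2$ are equivalent to a mass counterterm. We drop them and impose the on-shell condition below.

Inserting (3) and taking the Dirac trace gives, modulo ${\rm tr}\,G$ and ${\rm tr}\,G'$,
$$
4\,{\rm tr}\,(\Pi_\mu G\Pi'_\mu G'+\Pi'_\mu G\Pi_\mu G')-8\,{\rm tr}\,(\Pi_\mu G\Pi_\mu G'+\Pi'_\mu G\Pi'_\mu G').
$$
Since $\Pi-\Pi'=q$, the first bracket equals the second minus $q^2GG'$. In the second we use $\Pi_\mu G\Pi_\mu=1-m^2G-\frac12[\Pi_\mu,[\Pi_\mu,G]]$ and its primed analogue. The result is
$$
\Gamma_1=-m^2Y+\tfrac12N+\tfrac12Z,\tag{8}
$$
$$
Y=\iint\frac{{\rm tr}\,GG'}{q^2},\qquad N=\iint\frac{{\rm tr}\,[\Pi_\mu,G][\Pi_\mu,G']}{q^2},\qquad Z=\iint{\rm tr}\,GG' .
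$$
Below, $\langle F_1,F_2\rangle=\int_\ell\int_{\ell'}F_1(\ell)F_2(\ell')/q^2$.

The term $Z$ is the square of $G(x,x)$. Only diagonal displacements survive the azimuthal integrations, so
$$
Z=2(\gamma_+^2+\gamma_-^2),\qquad \gamma_\pm=\int_\ell G_\pm=1-\int_\ell T_\pm .
$$
The integral of $h/s$ is a constant surface term. It is fixed by gauge invariance, which requires $\gamma_\pm=0$ at $s=0$. For $s>4$ the function $\gamma_-$ is real and $\gamma_+=1+(L-i\pi)^2/s$. Hence
$$
{\rm Im}\,\frac Z2=-\frac{4\pi L}{s}\Big(1+\frac{L^2-\pi^2}{s}\Big).\tag{9}
$$

In $N$, the longitudinal components of $\Pi$ multiply a matrix element of $G$ by its displacement. They contribute
$$
2s\big(\langle G_+,G_+\rangle-\langle G_-,G_-\rangle\big)=2s\big(\langle T_+,T_+\rangle-\langle T_-,T_-\rangle\big)-4s\langle\Box,h\rangle .
$$
The transverse components give two equal halves of ${\rm tr}\,[\phi_1,G][\phi_2,G']$. One more $\phi_1$ and one more $\phi_2$ must be placed in $G$ or $G'$.

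- If $\phi_1$ is in $G$ and $\phi_2$ in $G'$, the commutators vanish.
- If $\phi_2$ is in $G$ and $\phi_1$ in $G'$, the diagonal $AC$ gives $p\bar p'\big(\frac1{AD}-\frac1{BC}\big)\big(\frac1{C'D'}-\frac1{A'B'}\big)$. The diagonal $BD$ gives the opposite.
- If both are in $G$, the edge $AD$ gives $(G_+-G_-)\big(\frac1{D'}-\frac1{A'}\big)$ and the edge $BC$ gives $(G_--G_+)\big(\frac1{C'}-\frac1{B'}\big)$. With both orientations the sum is $2s\Box h'$. Placing both in $G'$ gives the same integral.

The transverse part is thus $4s\langle\Box,h\rangle$, and
$$
N=2s\big(\langle T_+,T_+\rangle-\langle T_-,T_-\rangle\big).\tag{10}
$$

For $Y$ we need the self-energy function
$$
\Sigma_A=\int_{\ell'}\frac1{q^2A'}-(\text{value at }A=0)=-\frac{A\ln A}{A-1}=\int_0^\infty\frac{\nu\,d\nu}{1+\nu}\Big(\frac1{A+\nu}-\frac1\nu\Big).\tag{11}
$$
An additive constant in $\Sigma$ changes $Y$ by a multiple of ${\rm tr}\,G$. The subtraction in (11) removes the double pole of the quark propagator, so it is the on-shell mass renormalization.

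Since $k_1$ is null, $(1-u)A+uB$ is again an inverse propagator of unit mass. Also $\bar p^{\,n}F^{(n)}(A)=\partial_p^nF(A)$, and $\partial_p$ commutes with convolution. Feynman parametrization therefore gives
$$
\int_{\ell'}\frac{\bar p'}{q^2A'B'}=-\bar p\,\Sigma[A,B],\qquad \int_{\ell'}\frac{\bar p'^{\,2}}{q^2A'^2B'}=\bar p^2\,\Sigma[A,A,B],
$$
where square brackets denote divided differences.

The four photons are shared between the two quark lines as $4+0$, $3+1$ or $2+2$. A four-photon walk from $A$ to $A$ either visits $C$, which gives $CG_+^2$, or does not, which gives $2P(P-A)/A^3BD$. The three-photon walks from $B$ to $A$ sum to $\frac{p}{AB}\big[\frac{P-B}{BC}+\frac{P-A}{AD}+\frac P{CD}\big]$. In the $2+2$ terms each line either runs along a diagonal or returns to its starting point. Using (5), we obtain $Y=2\langle T_+,T_+\rangle+2\langle T_-,T_-\rangle+Y_\Sigma$ with
$$
\begin{aligned}
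Y_\Sigma={}&\int_\ell(\Sigma_A+\Sigma_C-\Sigma_B-\Sigma_D)\Big(\frac{4h}{s^2}-\frac{4(T_++T_-)}s\Big)\\
&+\int_\ell\sum_{\rm rot}\Big\{2\Sigma_A\Big(CG_+^2+\frac{2P(P-A)}{A^3BD}\Big)+\frac{P^2}{A^2}\Big(\frac{\Sigma[A,A,B]}D+\frac{\Sigma[A,A,D]}B\Big)\\
&\qquad\qquad-\frac{4P(P-A)}{A^2BD}\big(\Sigma[A,B]+\Sigma[A,D]\big)-4P^2\Box\,\Sigma[A,B]\Big\}.
\end{aligned}\tag{12}
$$
The sum runs over the four rotations $A\to B\to C\to D\to A$, each step of which exchanges $G_+$ and $G_-$. Altogether,
$$
\Gamma_1=(s-2)\langle T_+,T_+\rangle-(s+2)\langle T_-,T_-\rangle-Y_\Sigma+\gamma_+^2+\gamma_-^2 .\tag{13}
$$

## 4 Virtual Corrections and Real Gluon Emission

The term $Y_\Sigma$ has a two-particle cut, from the poles $1/AC$, and three-particle cuts, from $\Sigma_A/C$ and $\Sigma_C/A$. The two three-particle cuts are equal. We write
$$
{\rm Im}\,Y_\Sigma=\frac\pi s\,(J_2+4J_3).
$$

On the two-particle cut $B=b$, $D=\bar b\equiv s-b$ and $P=b\bar b/s-1$. The coefficient of $1/AC$ in (12) is
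$$
4\Sigma_B\Big[\frac1{BD}-\frac{P^2}{B^2D}-\frac{P(P-B)}{B^3}\Big]+(B\leftrightarrow D)=-\frac{4s\ln B}{B^2D}+(B\leftrightarrow D).
$$
Therefore
$$
J_2=-8s\int_{b_-}^{b_+}\frac{\ln b}{b^2\bar b}\,db=-8\beta-4\beta\ln s+4L-\frac8s(\Theta+L\ln s),\tag{14}
$$
where
$$
\Theta=\tfrac12L^2+2L\ln(1+y)-\zeta_2-2{\rm Li}_2(-y).
$$

On the three-particle cut $C=0$ and $A=-\nu$, where $\nu=s-B-D$. Also $P=BD/s-1$ and $a\equiv B-A=s-D$. The coefficient of $\Sigma_A/C$ in (12) is $2\rho$, with
$$
\rho=\Big(\frac{B+D}{\nu BD}+\frac1s\Big)^2+\frac{2(B+D-\nu)}{s\nu BD}+\frac2{s^2}+\Big\{\frac{P^2}{2a^2B^2}+\frac{2P(\nu P+s)}{\nu aB^2D}+(B\leftrightarrow D)\Big\}.\tag{15}
$$
By (6) and (11), $J_3$ is the integral of $\nu\rho/(1+\nu)$ over $BD>s$, $\nu>0$.

The soft singularity $1/\nu$ comes from $\Sigma_A/A^2=\ln A/A-\ln A/(A-1)$. The spectral density of $\ln A/A$ is the plus distribution defined by $\int_0^{\nu_0}d\nu/\nu=\ln\nu_0$. With this reading of $1/\nu$, no infrared regulator is needed.

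Let $\cong$ denote equality after symmetrization in $B\leftrightarrow D$. Partial fractioning gives
$$
\frac{\nu\rho}{1+\nu}\cong\Big(\frac2\nu+\frac1{1+\nu}\Big)\Big(\frac1{B^2}+\frac2{sB}\Big)+\frac1{a^2}+\frac2{sa}-\frac1B\Big(\frac1{a^2}+\frac4{sa}+\frac2{sD}\Big)-\frac3{aB^2}.\tag{16}
$$
We integrate the first term over $D$, and the others over $s/D<B<a$. This leaves
$$
J_3=\int_{b_-}^{b_+}db\Big\{\Big(\frac1{b^2}+\frac2{sb}\Big)\Big(2l_3+l_2+b-\frac s{\bar b}\Big)-\Big(\frac1{b^2}+\frac6{sb}\Big)l_1-\frac3b\Big(\frac{\bar b}s-\frac1b\Big)\Big\}.
$$
The logarithms and their integrals are as follows.

| | $\int l_i\,db/b$ | $\int l_i\,db/b^2$ |
|---|---|---|
| $l_1=\ln(b\bar b/s)$ | $\Theta$ | $\beta-2L/s$ |
| $l_2=\ln(\bar b(b-1)/b)$ | $2\Theta$ | $L-\beta-2L/s$ |
| $l_3=\ln(\bar b-s/b)$ | $\Theta+\Omega+\frac12L\ln s$ | $\frac32\beta\ln s+2\beta\ln\beta-\beta-\frac12L$ |

Here
$$
\Omega={\rm Li}_2(y^2)-\zeta_2-2L\ln(1+y).\tag{17}
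$$
The rational terms integrate to $7\beta-2L-6L/s$, so
$$
J_3=3\beta\ln s+4\beta\ln\beta+3\beta-2L-\frac{6L}s+\frac{2\Theta+4\Omega+2L\ln s}s .
$$
Adding (14), $\Theta$ cancels:
$$
{\rm Im}\,Y_\Sigma=\frac{4\pi}s\Big[\beta+2\beta\ln(s\beta^2)-L-\frac{6L}s+\frac{4\Omega}s\Big].\tag{18}
$$

## 5 Double-Box Integrals

Let $I(s,t)=\langle1/ABC,\,1/A\tilde BC\rangle$ be the planar double box with momentum transfer $t$. Here $\tilde B=B$ at $t=0$ and $\tilde B=D$ at $t=-s$. Then
$$
\langle T_\pm,T_\pm\rangle=2I(\pm s,0)+2I(\pm s,\mp s).\tag{19}
$$

Each loop has four propagators, so $I$ is invariant under conformal transformations of $\ell$. An inverse propagator $(\ell-c)^2+1$ corresponds to a point of hyperbolic space. The distance between two such points has hyperbolic cosine $1+(c-c')^2/2$. We put $A$ and $C$ on the axis of the cylinder $\ell=e^\sigma n$, $n\in S^3$:
$$
A,C=2\cosh(\sigma\mp\theta),\quad B=2(\cosh\omega\cosh\sigma-\sinh\omega\;n\cdot n_B),\quad q^2=2\cosh(\sigma-\sigma')-2n\cdot n' .
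$$
Matching the distances gives $\cosh2\theta=1-s/2$, $\tanh\omega=k\equiv\sqrt s/2$, and $n_B\cdot n_{\tilde B}=\cos\chi=1+2t/s-t/2$.

Take $0<s<4$ and define $\eta$ by $k\cosh\eta=\cosh\sigma$, so that $AC=s\sinh^2\eta$. Expand the three rungs with $(2\cosh\eta-2\cos\psi)^{-1}=\sum_{j\ge1}e^{-j\eta}\sin j\psi/\sin\psi$. Each angular integration gives $2\pi^2/j$, and
$$
I=\frac{4(4-s)}{s^3}\iint\frac{d\sigma\,d\sigma'}{\sinh^2\eta\,\sinh^2\eta'}\sum_{j\ge1}e^{-j(\eta+\eta'+|\sigma-\sigma'|)}\frac{\sin j\chi}{j^2\sin\chi}.\tag{20}
$$

By symmetry take $\sigma>\sigma'$, and put $X_1=e^{-\eta-\sigma}$, $X_2=e^{-\eta'+\sigma'}$. Then $|d\sigma|/\sinh^2\eta=2k\,dX_1/(1-2kX_1+X_1^2)$, and the region is $X_2<(k-X_1)/(1-kX_1)$. Next write $\sqrt s=\xi+1/\xi$ and $x=-\xi^{-2}$, so that $s=-(1-x)^2/x$. Substitute
$$
X_1=-\frac{r(U)}\xi,\qquad X_2=-\frac{r(V)}\xi,\qquad r(U)=\frac{1-U}{U+x}.
$$
The measure becomes $2k\,d\ln U/(\xi-1/\xi)$ and the boundary becomes $UV=x$. With $w=r(U)r(V)$ and $z=e^{i\chi}$,
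$$
I(s,t)=-\frac8{s^2}\int_1^x\frac{dU}U\int_1^{x/U}\frac{dV}V\,\frac{{\rm Li}_2(-zxw)-{\rm Li}_2(-xw/z)}{z-1/z}.\tag{21}
$$
This continues to $s<0$, where $0<x<1$, and to $s>4$, where $x=ye^{i\pi}$. It gives $I(0,0)=1/12$.

**The case $t=0$.** Here $z=1$, and the last fraction in (21) is $-\ln(1+xw)$. The argument factorizes, $1+xw=(1+x)(UV+x)/(U+x)(V+x)$. With $\Lambda=-\ln x$ we find
$$
I(s,0)=\frac8{s^2}\Big[\tfrac12\Lambda^2\ln(1+x)+\tfrac12\zeta_2\Lambda-2\Lambda{\rm Li}_2(-x)-3{\rm Li}_3(-x)-\tfrac94\zeta_3\Big].
$$
Thus $I(-s,0)$ is real for $s>4$, while $\Lambda=L-i\pi$ gives
$$
{\rm Im}\,I(s,0)=\frac{8\pi}{s^2}\Big[2{\rm Li}_2(y)-L\ln(1-y)-\tfrac12\zeta_2\Big].\tag{22}
$$

**The case $t=-s$.** Now $z=-1/x$, and
$$
I(s,-s)=\frac{8\Psi}{s^2(1/x-x)},\qquad \Psi=\int_1^x\frac{dU}U\int_1^{x/U}\frac{dV}V\,\Phi,\qquad \Phi={\rm Li}_2(w)-{\rm Li}_2(x^2w).\tag{23}
$$

We first evaluate (23) at the crossed argument $-s$, with $s>4$. Then $(1-x)^2/x=s$ and $1/x-x=sd$, where $d=\sqrt{2-\beta^2}$. The imaginary part of $\Phi$ is $\pi\ln w$ in the region $w>1$, which is $U+V<1-x$. By symmetry $\ln w$ may be replaced by $2\ln r(U)$. Put $U=(1-x)(1+c)/2$, so that $r=(d-c)/(d+c)$, and integrate over $V$:
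$$
{\rm Im}\,\Psi=2\pi\int_{-\beta}^\beta\frac{dc}{1+c}\ln\frac{d-c}{d+c}\,\ln\frac{1-c^2}{1-\beta^2}.
$$
Folding the range and integrating by parts,
$$
{\rm Im}\,I(-s,s)=\frac{16\pi}{s^3}K,\qquad K=\int_0^\beta\frac{dc}{2-\beta^2-c^2}\,\ln^2\frac{1-c^2}{1-\beta^2}.\tag{24}
$$

For the direct argument $s>4$ we set $U'=x/V$, so that
$$
w=\frac{(1-U)(U'+y)}{y(y-U)(1+U')}.
$$
Both variables run from $1$ to $-y$ through the upper half-plane, with $U$ preceding $U'$. There both factors $r$ have negative imaginary part, so $w$ is never positive. We may therefore push the path onto the real axis, keeping a semicircle of radius $\epsilon\to0$ above the origin. Then $w$ is positive exactly in the triangle $y>U>U'>-y$, where it is to be read as $w+i0$. We have
$$
\Psi={\rm PV}\!\iint\frac{dU\,dU'}{UU'}\Phi+i\pi\Big[\int_1^\epsilon\frac{dU}U\Phi(U,0)+\int_{-\epsilon}^{-y}\frac{dU'}{U'}\Phi(0,U')\Big]-\frac{\pi^2}2\Phi(0,0).
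$$

The principal value is real. Indeed, the reflection $(U,U')\to(-U',-U)$ preserves the triangle and the measure, and sends $y^2w$ to $1/w$. The imaginary parts of the two dilogarithms thus combine into $\pi\ln w$ on the whole triangle. The reflection-even part of $\ln w$ is the constant $L$, and ${\rm PV}\int_{-y}^ydU/U=0$.

The last term has imaginary part $-\pi^3L/2$. In the square bracket we need the real part. Put $v=(1-U)/(y-U)$, so that $w(U,0)=v$ and $w(0,-U)=1/(y^2v)$. On $0<U<y$ the identity ${\rm Re}[{\rm Li}_2(v)+{\rm Li}_2(1/v)]=2\zeta_2-\frac12\ln^2v$ combines the two integrals into
$$
2L\int_0^y\frac{dU}U\ln(yv)=2L\,[\zeta_2-{\rm Li}_2(y)].
$$
The range $y<U<1$ gives, with $r=-v$,
$$
\int_0^\infty dr\Big(\frac1{1+r}-\frac y{1+yr}\Big)\big[{\rm Li}_2(-y^2r)-{\rm Li}_2(-r)\big]=E(y^2)-E(y)-E(1)+E(1/y).
$$
Here $E(c)=\int_0 dr\,{\rm Li}_2(-r)/(r+c)$, and its upper cutoff cancels. Since $cE'(c)=\zeta_2-{\rm Li}_2(1-c)$, the right side equals
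$$
\tfrac16L^3+\int_0^{2L}{\rm Li}_2(1-e^{-\tau})\,d\tau=\tfrac16L^3+2\zeta_2L+2L\,{\rm Li}_2(y^2)+2{\rm Li}_3(y^2)-2\zeta_3 .
$$
Collecting the three contributions, ${\rm Im}\,\Psi=\pi\Xi$ with
$$
\Xi=\tfrac16L^3+\zeta_2L+2L\,[{\rm Li}_2(y^2)-{\rm Li}_2(y)]+2{\rm Li}_3(y^2)-2\zeta_3,\tag{25}
$$
and
$$
{\rm Im}\,I(s,-s)=-\frac{8\pi}{s^3\beta}\,\Xi .\tag{26}
$$

## 6 Results and Discussion

Inserting (9), (18), (22), (24) and (26) into (13), we obtain for all $s>4$
$$
\boxed{\begin{aligned}
\Delta f^{(1)}=\frac{16\pi}s\Big\{&4\Big(1-\frac2s\Big)\Big[2{\rm Li}_2(y)-L\ln(1-y)-\frac{\pi^2}{12}-\frac\Xi{s\beta}\Big]-\frac8s\Big(1+\frac2s\Big)K\\
&-\beta-2\beta\ln(s\beta^2)+\frac{(6+\pi^2)L-L^3-4\Omega}s\Big\}.
\end{aligned}}\tag{27}
$$
Here $s$ is in units of $m^2$, and $\Omega$, $K$, $\Xi$ are given by (17), (24), (25). Since $\sigma_{\perp,\|}=\sigma_{\rm unpol}\pm\Delta\sigma/2$, Eq. (27) and Ref. [3] determine the NLO total cross section analytically for any photon polarizations. With $C_F\alpha_s\to\alpha$ and $e_Q^4N_c\to1$ it gives the radiative correction to the Breit–Wheeler process.

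Table I compares (27) with the Monte Carlo values. The two agree where the latter resolve the difference. The last three Monte Carlo entries are differences of numbers between 339 and 1359, and do not resolve it.

**Table I.** The function $\Delta f^{(1)}=f^{(1)}_\perp-f^{(1)}_\|$.

| $s/4m^2$ | 1 | 4 | 9 | 16 | 25 | 100 | 400 | 2500 |
|---|---|---|---|---|---|---|---|---|
| Eq. (27) | $4\pi^3=124.0$ | −20.7 | −15.9 | −10.6 | −7.4 | −2.18 | −0.62 | −0.115 |
| Ref. [5] | 124.0 | −20.5 | −15.8 | −10.6 | −8 | −1 | −12 | −7 |

**Threshold.** For $L\simeq2\beta\to0$ we have $\Xi\simeq-\pi^2L/2+4L^2-2L^2\ln L$, $\Omega\simeq2L\ln L-2L$ and $K=O(\beta^5)$. The logarithms cancel, and
$$
\frac{\Delta f^{(1)}}{\Delta f^{(0)}}=\frac{\pi^2}{2\beta}+\frac{\pi^2}4-5+\dots
$$
These are the Sommerfeld term and the known hard correction to the two-photon coupling of a $^1S_0$ pair [14]. Neither was used as input.

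**High energy.** Both $\Xi$ and $K$ grow as $\ln^3s$, so
$$
\Delta\sigma=\frac{16\pi\alpha^2e_Q^4N_c\,m^2}{s^2}\Big[1-C_F\frac{\alpha_s}\pi\Big(2\ln\frac s{m^2}+1+\frac{\pi^2}3\Big)+O\Big(\frac{m^2}s\ln^3\frac s{m^2}\Big)\Big].\tag{28}
$$
This sharpens the estimate $O(m^2/s)$ of [5]. The correction is negative and carries a single logarithm, with no double logarithm at leading power.

**Sum rule.** Dispersion relations connect moments of $\Delta\sigma$ to the forward amplitude [15]. For an even function $F(s)$ with cuts $|s|>4$ and a limit at infinity,
$$
\int_4^\infty\frac{ds}s\,{\rm Im}F=\frac\pi2\,[F(0)-F(\infty)].
$$
The double-box terms of (13) equal $-4/3$ at $s=0$ and vanish at infinity, so they contribute $-2\pi/3$. The sum $\gamma_+^2+\gamma_-^2$ goes from 0 to 2 and contributes $-\pi$.

The moments of (18) reduce to beta functions on using $d\Omega/dL=\ln(s\beta^2)-\beta L$. With $H_n$ the harmonic numbers,
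$$
\int_4^\infty\frac{ds}{s^{n+1}}{\rm Im}\,Y_\Sigma=\frac{\pi\,{\rm B}(n+1,\frac12)}{4^{n+1}}\Big[\frac{20-8H_n}{2n+3}-\frac4{n+1}-\frac{4(n+1)(3+2H_{n+2})}{(2n+3)(n+2)}\Big].\tag{29}
$$
For $n=0$ this is $-2\pi/3$, which cancels the double boxes in (13). Hence $\int\Delta f^{(1)}ds/s=-4\pi$, while (7) gives $\int\Delta f^{(0)}ds/s=4\pi$. Through NLO,
$$
\int_{4m^2}^\infty(\sigma_\perp-\sigma_\|)\,ds=4\pi\alpha^2e_Q^4N_c\Big(1-C_F\frac{\alpha_s}\pi\Big).\tag{30}
$$
The massless all-plus amplitude at fixed angle has the relative correction $-\frac32C_F\alpha_s/\pi$ [6]. Thus the limits $m\to0$ and $t\to0$ do not commute. At fixed angle $Z$ contains a third, $t$-channel term, which equals the other two for $m\to0$ but vanishes at $t=0$.

**Low-energy check.** Expanding (20) in $s$ gives
$$
\langle T_+,T_+\rangle=\tfrac13+\tfrac1{12}s+\tfrac{17}{840}s^2+0.00466270\,s^3+0.00108766\,s^4+\dots
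$$
The Taylor coefficients of $Y_\Sigma$ are $2/\pi$ times the even moments (29). The $s^2$ coefficient of $\Gamma_1$ is then
$$
\frac3{35}+\frac{137}{1260}+\frac1{72}=\frac5{24},
$$
from the double boxes, $Y_\Sigma$ and $Z$ respectively. Compared with $\Gamma_0=s^2/30+\dots$, this is the ratio $25/4$ of the two-loop Euler–Heisenberg Lagrangian [16]. The $s^4$ coefficient is $0.0104056$, in agreement with the value $59/5670$ implied by Eq. (2.23) of [8].

**Light quarks at the next order.** Give the gluon a mass $\lambda$. In (8), the denominators $q^2$ of $Y$ and $N$ become $q^2+\lambda^2$, and $m^2Y$ becomes $(m^2+\lambda^2/2)Y$. Equations (10), (12) and (15) still hold, since they use only that the gluon propagator is a function of $q^2$.

Now restore $m$ and let $m\to0$ at fixed $\kappa=\lambda^2/s<1$. The double boxes, ${\rm Im}\,Z$, the two-particle cut and the mass-dependent terms of (15) all carry explicit powers of $m^2$. An integral $\int dB/B^2$ can produce $1/m^2$, but it always comes with $m^4$. All these terms therefore vanish as $m^2/s$, up to logarithms.

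What remains is the three-particle cut with $\rho\cong1/a^2+2/sa$. Its spectral weight is $1-\lambda^2/\nu$ in place of $\nu/(1+\nu)$. Thus
$$
\Delta f^{(1)}(\lambda)\to-8\pi\kappa\int_{\lambda^2}^sd\nu\Big(1-\frac{\lambda^2}\nu\Big)\int_\nu^sda\Big(\frac1{a^2}+\frac2{sa}\Big)=8\pi\kappa\big[(1-\kappa)\ln\kappa+\kappa\ln^2\kappa\big].
$$
For $\kappa>1$ the limit is zero.

Inserting a loop of $n_l$ massless flavours into the gluon line replaces $\Delta f^{(1)}$ by [17]
$$
\frac{T_Fn_l\alpha_s}{3\pi}\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big[\Delta f^{(1)}(\lambda)-\Delta f^{(1)}(0)\,\theta(\mu^2e^{5/3}-\lambda^2)\Big].
$$
The subtraction and the region $\lambda\lesssim m$ are mass suppressed. The remaining integral is $8\pi(-\frac34+\frac14)=-4\pi$. Hence, for $s\gg m^2$,
$$
\Delta\sigma\Big|_{e_Q^4\alpha_s^2n_l}\to-\frac{4\pi}3\,C_FT_Fn_l\Big(\frac{\alpha_s}\pi\Big)^2\frac{\alpha^2e_Q^4N_c}s .\tag{31}
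$$
This term has no factor $m^2/s$. Its coefficient is also what one obtains by cutting the integral (30) at $s$ and letting $\alpha_s$ run to that scale.

## 7 Conclusion

We have derived the NLO linear-polarization difference of the total $\gamma\gamma\to Q\bar Q(g)$ cross sections with its full mass dependence. It consists of classical polylogarithms and one elementary one-fold integral. Together with [3], it completes the analytic NLO total cross section for arbitrarily polarized photons. It yields the high-energy behaviour (28) and the sum rule (30). Equation (31) shows that the mass suppression found in [5] does not hold for the light-quark term at order $\alpha_s^2$.

The results apply to total cross sections without angular cuts. At order $\alpha_s^2$ we have calculated only the high-energy limit of the $e_Q^4n_l$ term. The other colour structures, including gluon exchange between two quark pairs, are not treated here.
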